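\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\po}{\mathcal{P}}
\newcommand{\dom}{\succ}
\newcommand{\ndom}{\nsucc}
\newcommand{\incomp}{\not\sim}
\newcommand{\locate}{\textsc{Locate}}
\newcommand{\scan}{\textsc{TwoEndedScan}}
\newcommand{\test}{\textsc{Test}}
\newenvironment{program}
{\begin{tabbing}\hspace{1.5em}\=\hspace{1.5em}\=\hspace{1.5em}\=\kill}
{\end{tabbing}}

\begin{document}
\title{Optimal Sorting in Posets without Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To sort a partially ordered set is to learn all of its relations by comparing pairs of elements. Daskalakis, Karp, Mossel, Riesenfeld and Verbin proved that a poset of width $w$ on $n$ elements can be sorted deterministically with $O(n(\log n+w))$ comparisons, which is optimal. Their algorithm chooses its comparisons by counting the posets that remain possible, and its analysis rests on an estimate for the number of posets of width $w$.

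We give a short proof of this theorem that uses only transitivity and the definition of width. A halving search in a ternary tree finds a linear extension. Scanning that extension from both ends then recovers the poset with $5wn$ further comparisons. The algorithm runs in polynomial time and does not need to know $w$.
\end{abstract}

\section{Introduction}

Sorting a totally ordered set of $n$ elements takes $\Theta(n\log n)$ comparisons. When some pairs may be incomparable, the cost also depends on how many elements can be mutually incomparable. Daskalakis, Karp, Mossel, Riesenfeld and Verbin~\cite{DKMRV} determined this dependence up to a constant factor. The purpose of this paper is to prove their theorem by an elementary, self-contained argument.

\subsection{Definitions}

A \emph{poset} $\po=(P,\dom)$ consists of a set $P$ of $n$ elements and an irreflexive, transitive relation $\dom$ on $P$. We read $x\dom y$ as ``$x$ \emph{dominates} $y$'' and put $D(x)=\{y : x\dom y\}$. Distinct elements are \emph{incomparable}, written $x\incomp y$, if neither dominates the other. An \emph{anti-chain} is a set of pairwise incomparable elements, and the \emph{width} is the largest size of an anti-chain. Throughout, $\po$ has width at most $w$, and logarithms are to base $2$. A \emph{linear extension} is a listing of $P$ in which every element comes after all the elements it dominates.

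A \emph{query} names two elements $x,y$ and reveals whether $x\dom y$, $y\dom x$ or $x\incomp y$. An algorithm \emph{sorts} $\po$ if it determines the relation between every pair. As in~\cite{DKMRV}, \emph{query complexity} counts the queries and \emph{total complexity} counts all operations, both in the worst case.

\subsection{Earlier work on sorting}

Faigle and Tur\'an~\cite{FT} showed that $O(wn\log n)$ queries suffice. One of their algorithms inserts the elements one by one. Each time, it splits the known part into $w$ chains by Dilworth's theorem and does binary searches on every chain.

The optimal algorithm of~\cite{DKMRV}, \textsc{EntropySort}, keeps this scheme and weights the searches. The weight of a position is the number of posets of width at most $w$ that extend the current knowledge and put the new element in that position. The search costs telescope to $O(wn)$ plus twice the logarithm of the number of such posets on $P$. That number is then estimated by a theorem of Brightwell and Goodall~\cite{BG}. No efficient way to compute the weights is given. We know of no other proof of the optimal bound.

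The same paper introduces ternary search trees and uses them, with random pivots, to find a linear extension with $O(n(\log n+w))$ queries in expectation. Jiang, Wang, Zhang and Zhang~\cite{JWZZ} reduce sorting to finding a linear extension, in a model where only some pairs may be queried. Their algorithms are randomized and their bounds carry additional logarithmic factors.

\subsection{Techniques}

Like~\cite{JWZZ}, we first find a linear extension and then recover the poset from it. Each phase needs one new observation.

The first phase builds the ternary search tree of~\cite{DKMRV}, but inserts the elements in arbitrary order and never balances the tree. The tree may be deep, yet we need not walk down it: two queries tell whether a new element follows a given run of left and right turns, however long. This allows the familiar search of a tree by repeatedly testing a centroid (see~\cite{OP} for searching in trees).

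The second phase finds $D(x)$ by scanning the elements before $x$ from both ends. The backward scan soon meets an element $p$ for which $D(p)$ is most of $D(x)$, and the forward scan collects the rest. We cannot recognize $p$ when we meet it, so the two scans run in step. Interleaving two searches is a standard device, used for example in~\cite{ES}.

The proof needs no chain decompositions, no counting of posets or of their extensions, and no entropy-weighted search. The width is used three times, each time by exhibiting an anti-chain.

\subsection{Main Results and Paper Outline}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that sorts every poset of width at most $w$ on $n$ elements with at most $3n\log n+8wn=O(n(\log n+w))$ queries. For $w\le n$ this is optimal up to a constant factor. The algorithm is not given $w$, and its total complexity is $O(n^2(\log n+w))$.
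\end{theorem}

The asymptotic query bound is the main theorem of~\cite{DKMRV}. The last sentence is a by-product of the new proof; for unknown width, the query bound stated in the arXiv version of~\cite{DKMRV} has an extra factor $\log w$. We do not optimize total complexity, and for small $w$ the Mergesort variant of~\cite{DKMRV} takes less time, though it may make more queries.

Sections~\ref{sec:extension} and~\ref{sec:sorting} contain the whole proof. Section~\ref{sec:constant}, which is not needed for Theorem~\ref{thm:main}, lowers the bound to $2n\log n+8wn$. This recovers the explicit bound $2n\log n+8wn+2w\log w$ given for \textsc{EntropySort}.

\section{Computing a linear extension}\label{sec:extension}

\subsection{Ternary search trees}

A \emph{ternary search tree} has empty leaves, and each internal node is an element of $P$ with a left, a middle and a right child. The \emph{path} of a new element $x$ starts at the root. At a node $v$ it turns left if $v\dom x$, takes the middle if $v\incomp x$, and turns right if $x\dom v$. To \emph{insert} $x$, replace the leaf at which its path ends by the node $x$ with three new leaves. We start from a single leaf, so a tree with $k$ elements has $2k+1$ leaves.

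Parts (a) and (b) of the following claim are from~\cite{DKMRV}.

\begin{claim}\label{cl:tree}
A ternary search tree has the following properties.
\begin{enumerate}
\item[(a)] Listing recursively the left subtree, the root, the middle subtree and the right subtree gives a linear extension of the elements in the tree.
\item[(b)] The path of $x$ takes at most $w-1$ middle turns.
\item[(c)] Suppose the path of $x$ visits $r$, and the route from $r$ down to $v$ has only left and right turns. Let $a$ be the last node at which this route turns right, and $b$ the last at which it turns left. Then the path of $x$ visits $v$ if and only if $x\dom a$ and $b\dom x$. (If $a$ or $b$ does not exist, its condition is omitted.)
\end{enumerate}
\end{claim}

\begin{proof}
(a) By transitivity, the root and the elements of the left subtree dominate only elements of the left subtree, and elements of the right subtree are dominated only from within it. So no element dominates one in a later block. Apply induction to the three subtrees.

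(b) Each node at which the path takes the middle is incomparable to $x$ and to all later nodes of the path. These nodes and $x$ form an anti-chain.

(c) The conditions are clearly necessary. Conversely, $a$ lies in the right subtree of every earlier node at which the route turns right. Hence if $x\dom a$, then $x$ dominates all of these nodes. Likewise, if $b\dom x$, then every node at which the route turns left dominates $x$. So $x$ follows the route.
\end{proof}

\subsection{The {\sc Locate} algorithm}

To insert $x$ we need only the leaf at which its path ends. The algorithm in Figure~\ref{fig:locate} keeps a node $r$ known to be on the path, and a set $X$ of leaves under $r$ known to contain that leaf.

\begin{figure}[ht]\centering
\fbox{\begin{minipage}{6in}
\begin{program}
{\bf Algorithm} $\locate(T,x)$\\
{\bf input:} a ternary search tree $T$ and a new element $x$\\
{\bf output:} the leaf at which the path of $x$ ends\\[4pt]
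\> $r:=$ the root of $T$; $X:=$ the set of all leaves of $T$;\\
\> {\bf while} $|X|>1$, perform a \emph{round}:\\
\>\> {\bf 1.} call a node \emph{heavy} if more than half of $X$ lies under it;\\
\>\>\> from $r$, move to a heavy left or right child for as long as there is one;\\
\>\>\> let $v$ be the node reached, and let $a,b$ be as in Claim~\ref{cl:tree}(c);\\
\>\> {\bf 2.} compare $x$ with $a$, $b$ and $v$;\\
\>\> {\bf 3.} {\bf if} the path of $x$ misses $v$, delete from $X$ the leaves under $v$;\\
\>\>\> {\bf else} set $r:=$ the child of $v$ on the path, and keep in $X$ only the leaves under $r$;\\
\> {\bf return} the leaf in $X$.
\end{program}
\end{minipage}}
\caption{pseudo-code for \locate}\label{fig:locate}
\end{figure}

\begin{lemma}\label{lem:extension}
A linear extension of $\po$ can be found with at most $3n(\log n+w)$ queries.
\end{lemma}

\begin{proof}
Insert the elements in any order using \locate, and apply Claim~\ref{cl:tree}(a). Consider one round. The node $v$ is heavy, so it has at least two leaves under it and is internal. By Claim~\ref{cl:tree}(c), the three queries of Step~2 supply what Step~3 needs, and Step~3 preserves the stated properties of $r$ and $X$.

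If the path misses $v$, at least half of $X$ is deleted, because $v$ is heavy. If it turns left or right at $v$, the same holds, because those two children are not heavy. Initially $|X|<2n$, so there are at most $1+\log n$ rounds of these kinds. Every other round moves $r$ past a middle turn of the path, which happens at most $w-1$ times by Claim~\ref{cl:tree}(b). Thus an insertion takes at most $\log n+w$ rounds.
\end{proof}

\section{The sorting problem}\label{sec:sorting}

\subsection{The {\sc TwoEndedScan} algorithm}

Given a linear extension $x_1,\dots,x_n$, we compute $D(x_1),\dots,D(x_n)$ in turn. When we reach $x=x_i$, all relations among $x_1,\dots,x_{i-1}$ are known, and $D(x)$ is a subset of these elements. The algorithm in Figure~\ref{fig:scan} keeps those that are still undecided in a list $U$, in their original order.

\begin{figure}[ht]\centering
\fbox{\begin{minipage}{6in}
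\begin{program}
{\bf Algorithm} $\scan(x_1,\dots,x_n)$\\
{\bf input:} a linear extension of $\po$\\
{\bf output:} the set $D(x)$ for every $x\in P$\\[4pt]
\> {\bf for} $i=1,\dots,n$\\
\>\> $x:=x_i$; $U:=(x_1,\dots,x_{i-1})$;\\
\>\> {\bf while} $U$ is nonempty, perform a \emph{step}:\\
\>\>\> {\bf 1.} $z:=$ the first element of $U$; run $\test(z)$;\\
\>\>\> {\bf 2.} {\bf if} $x\dom z$ and $U$ is nonempty, run \test\ on the last element of $U$.\\[6pt]
{\bf Procedure} $\test(y)$\\
\> compare $x$ with $y$;\\
\> {\bf if} $x\dom y$, remove from $U$ both $y$ and all it dominates, and record them in $D(x)$;\\
\> {\bf else} remove from $U$ both $y$ and all that dominate it.
\end{program}
\end{minipage}}
\caption{pseudo-code for \scan}\label{fig:scan}
\end{figure}

\begin{lemma}\label{lem:scan}
Given a linear extension, \scan\ sorts $\po$ with at most $5wn$ queries.
\end{lemma}

\begin{proof}
By transitivity, \test\ classifies correctly every element it removes. Call a step a \emph{hit} if $x\dom z$ and a \emph{miss} otherwise. A miss costs one query and a hit at most two.

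\emph{Misses.} Fix $x$. In a miss, $z$ is incomparable to $x$. It is also incomparable to everything left in $U$ afterwards: it dominates none of those elements because it came first, and whatever dominates it has been removed. So $x$ and the elements $z$ of its misses form an anti-chain. There are therefore fewer than $wn$ misses in all.

\emph{Hits.} Put $f(x_i)=i+|D(x_i)|$, an integer between $1$ and $2n$. If $D(x)$ is empty, $x$ has no hits. Otherwise choose $p\in D(x)$ with $f(p)$ largest, and write $x=x_i$ and $p=x_j$. Every hit removes the last element of $U$, so after $i-j$ hits $p$ has left $U$. Since $x\dom p$, the test that removed $p$ also removed what remained of $D(p)$. Each later hit thus uses a new element $z$ of $D(x)\setminus D(p)$. As $D(p)\subseteq D(x)$, the number of hits of $x$ is at most
\[
(i-j)+|D(x)|-|D(p)|=f(x)-f(p).
\]
This is the size of the interval $I(x)=\{f(p)+1,\dots,f(x)\}$. If $x\dom y$, then $f(y)\le f(p)$ by the choice of $p$, so $I(y)$, if defined, is disjoint from $I(x)$. Hence the elements whose intervals contain a given integer form an anti-chain. Each of $1,\dots,2n$ therefore lies in at most $w$ intervals, and there are at most $2wn$ hits in all.

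The number of queries is at most $wn+2\cdot 2wn=5wn$.
\end{proof}

\subsection{An optimal sorting algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find a linear extension by Lemma~\ref{lem:extension} and run \scan\ on it. This takes at most $3n(\log n+w)+5wn$ queries, and neither phase refers to $w$. A round of \locate\ takes $O(n)$ operations if we count the leaves of $X$ under all nodes from the bottom up. A call to \test\ takes $O(n)$ operations if the known relations are stored in a table. This gives the stated total complexity.

For completeness we include the standard lower bound. Total orders have width $1$, so $\log n!$ queries are necessary. Next, split $P$ into $\lfloor n/w\rfloor$ layers of size $w$ and at most one smaller layer, and let $x\dom y$ exactly when $x$ is in a higher layer than $y$. Making a single pair within a layer comparable yields another poset of width at most $w$, so every such pair must be queried. There are at least $\lfloor n/w\rfloor\binom{w}{2}\ge n(w-1)/4$ of them. The larger of the two bounds is $\Omega(n(\log n+w))$.
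\end{proof}

\section{A variant with a smaller constant}\label{sec:constant}

The third query in a round of \locate\ can often be saved.

\begin{claim}
The query bound in Theorem~\ref{thm:main} can be lowered to $2n\log n+8wn$.
\end{claim}

\begin{proof}
In Step~2, compare $x$ with $v$ first. (A condition on a nonexistent $a$ or $b$ counts as satisfied.) If $v\dom x$, then $b\dom x$ follows from $b\dom v$, so only $a$ remains to be queried. The case $x\dom v$ is symmetric. In both cases two queries halve $X$.

Now suppose $x\incomp v$. The leaves of $X$ that are not under $v$ branch off the route from $r$ to $v$. Let $X_a$ contain those that branch off where the route turns right, and $X_b$ those that branch off where it turns left. Then $|X_a|+|X_b|<|X|/2$. Assume $|X_b|\le|X_a|$; the other case is symmetric. Query $a$. If $x\ndom a$, the path misses $v$, and two queries have halved $X$. Otherwise the path does not end in $X_a$, by the proof of Claim~\ref{cl:tree}(c), and we query $b$. If $b\ndom x$, the path ends in $X_b$. We then set $X:=X_b$, and three queries have divided $|X|$ by at least $4$. If $b\dom x$, the path takes a middle turn at $v$.

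So each round either passes a middle turn, or costs at most twice the decrease in $\log|X|$. An insertion therefore takes at most $2\log(2n)+3(w-1)<2\log n+3w$ queries. Summing over the $n$ insertions and adding the $5wn$ queries of Lemma~\ref{lem:scan} gives the claim.
\end{proof}

\end{document}
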